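\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The optimal size of a king-serf duo}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C20. Secondary 03E05, 05C63, 05C69.}

\begin{document}
\begin{abstract}
A king-serf duo in a (possibly infinite) arc-coloured tournament is a pair of disjoint vertex sets $K$ and $S$ such that every vertex is reached from $K$, or reaches $S$, by a monochromatic path of length at most two. B\'erczi and Jo\'o introduced this notion to obtain a counterpart of the Erd\H{o}s--Sands--Sauer--Woodrow problem for infinite tournaments. They proved that with $\kappa$ colours there is always a duo of size at most $\exp_{10}(\kappa)$.

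We determine the optimal bound for every infinite $\kappa$: it is exactly $2^{\kappa}$. For a finite number $k$ of colours we show that it lies between $\Omega(2^k/\sqrt{k})$ and $O(2^k\log k/\sqrt{k})$. The lower bounds remain valid if monochromatic paths of any length are allowed.
\end{abstract}
\maketitle

\section{Introduction}
By a classical observation of Landau \cite{landau}, every nonempty finite tournament has a king, a vertex from which every vertex is reachable in at most two steps. Dually, it has a serf, which can be reached from every vertex in at most two steps. The best known coloured variant is a problem of Erd\H{o}s, Sands, Sauer and Woodrow \cite{ssw}. It asks whether every finite tournament with $k$ colours on its arcs has a vertex set, of size bounded in terms of $k$, that is reachable from every vertex by a monochromatic path. Bousquet, Lochet and Thomass\'e \cite{blt} gave an affirmative answer.

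Both statements fail for infinite tournaments, as the usual order of the integers shows. P.\,L.~Erd\H{o}s and Soukup \cite{es} noticed that Landau's observation survives if a king and a serf may share the work. B\'erczi and Jo\'o \cite{bj} extended this to coloured tournaments. They call a pair $(K,S)$ of disjoint vertex sets a \emph{king-serf duo} if for every vertex $v$ there is a monochromatic path of length at most two from $K$ to $v$ or from $v$ to $S$.\footnote{Disjointness is the essential requirement, since $K=S=\{v\}$ would do for any vertex $v$.} The \emph{size} of the duo is $|K\cup S|$. For a nonzero cardinal $\kappa$, let $\lambda_\kappa$ be the least cardinal such that every tournament with $\kappa$ colours on its arcs has a king-serf duo of size at most $\lambda_\kappa$. Even the existence of $\lambda_\kappa$ requires proof.

\begin{theorem}[{B\'erczi and Jo\'o, \cite[Theorem 2]{bj}}]\label{thm: BJ}
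For every nonzero cardinal $\kappa$ we have $\lambda_\kappa\leq \exp_{10}(\kappa)$, where $\exp_{10}$ is the tenth iterate of $\kappa\mapsto 2^{\kappa}$.
\end{theorem}

For finite $k$ they obtained a bound of the form $k^{O(k)}$. The actual value of $\lambda_\kappa$ remained open, and we are not aware of any improvement of either bound. We find this value for all infinite $\kappa$, and we locate it up to a factor $O(\log k)$ for finite $k$.

\begin{theorem}\label{thm: main}
For every infinite cardinal $\kappa$ we have $\lambda_\kappa=2^{\kappa}$. For every sufficiently large natural number $k$,
\[ \frac12\binom{k}{\lfloor k/2\rfloor}\ \leq\ \lambda_k\ \leq\ 13\log_2 k\cdot\binom{k}{\lfloor k/2\rfloor}. \]
\end{theorem}

In particular, $\lambda_k=2^{k}k^{-1/2+o(1)}$. We do not know whether the logarithmic factor is needed. The lower bounds persist if the paths may have any length, and for finite $k$ they are witnessed by finite tournaments. Their proof combines Erd\H{o}s' tournaments without small dominating sets \cite{erdos} with the classical way of colouring arcs by means of an antichain of sets \cite{he}. Exponential lower bounds for the one-sided problem can be found in \cite{pg}.

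The upper bounds rest on a simple remark. If a king has an arc to a serf in each colour of a set $L$, then it takes care of every vertex whose outgoing arcs use only colours from $L$. For infinite $\kappa$ it remains to keep the kings away from each other's serfs, which is done by a $\triangle$-system argument. For finite $k$ the main difficulty is that we cannot afford $k$ serfs for each king. We construct a pool of vertices in which a small common set of serfs handles the frequently used colours, while the vertices with many rarely used colours need only a few kings. Here the role of the kernels of the $\triangle$-systems is played by the `popular' vertices, those that many candidates want as serfs. Treating such vertices separately is a familiar device, see for example \cite{aharoni}.

Section \ref{sec: notation} fixes our terminology and lists the known results that we use. Section \ref{sec: prep} contains three lemmas, and the proof of Theorem \ref{thm: main} is given in Section \ref{sec: main proof}.

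\section{Notation and Preliminaries}\label{sec: notation}
\subsection{Set systems}
We identify a cardinal with the set of the smaller ordinals, so $k=\{0,\dots,k-1\}$ for a natural number $k$. The successor of the cardinal $\mu$ is $\boldsymbol{\mu^{+}}$. A family $(W_i:\ i\in I)$ is a \emph{$\triangle$-system} with \emph{kernel} $N$ if $W_i\cap W_j=N$ for all distinct $i,j\in I$. The pairwise disjoint sets $W_i\setminus N$ are its \emph{petals}. An \emph{antichain} is a set of pairwise $\subseteq$-incomparable sets.

\begin{fact}[Erd\H{o}s and Rado, \cite{er}]\label{fact: delta}
Let $\kappa$ be infinite and let $(W_i:\ i\in I)$ be a family of sets of size at most $\kappa$ with $|I|>2^{\kappa}$. Then there is a $J\subseteq I$ with $|J|>2^{\kappa}$ such that $(W_i:\ i\in J)$ is a $\triangle$-system.
\end{fact}

\begin{fact}[Sperner, \cite{sperner}]\label{fact: sperner}
An antichain of subsets of a $k$-element set has at most $\binom{k}{\lfloor k/2\rfloor}$ elements.
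\end{fact}

Recall that $\binom{k}{\lfloor k/2\rfloor}=\Theta(2^k/\sqrt{k})$. We also need the following form of Chernoff's inequality.

\begin{fact}[{\cite[Theorems 2.1 and 2.8]{jlr}}]\label{fact: chernoff}
A sum of independent indicator variables with expectation $m$ is at most $m/2$ with probability at most $e^{-m/8}$.
\end{fact}

\subsection{Tournaments}
A \emph{tournament} $T=(V,A)$ is an orientation of the complete graph on a possibly infinite set $V$. We write $\boldsymbol{uv}$ for the arc from $u$ to $v$. A \emph{$\kappa$-coloured tournament} is a tournament together with a map $\boldsymbol{c}: A\to\kappa$. Paths are finite and directed, and a single vertex counts as a monochromatic path.

Let $K,S\subseteq V$ be disjoint. The pair $(K,S)$ \emph{covers} $v$ if there is a monochromatic path of length at most two from $K$ to $v$ or from $v$ to $S$. A colour $i$ is \emph{supported} at $a\in K$ if there is an $s\in S$ with $as\in A$ and $c(as)=i$.

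\begin{observation}\label{obs: cover}
If $(K,S)$ does not cover $v$, then for every $a\in K$ we have $va\in A$, and the colour $c(va)$ is not supported at $a$.
\end{observation}
\begin{proof}
Clearly $v\notin K\cup S$ and $av\notin A$, thus $va\in A$. An arc $as$ with $s\in S$ and $c(as)=c(va)$ would complete a monochromatic path of length two from $v$ to $S$.
\end{proof}

The next statement is folklore.

\begin{observation}\label{obs: log}
Every tournament on $n<\omega$ vertices has a vertex set $Y$ with $|Y|\leq\log_2(n+1)$ such that each vertex outside $Y$ sends an arc to $Y$.
\end{observation}
\begin{proof}
For $n=0$ take $Y=\emptyset$. Otherwise put a vertex of in-degree at least $(n-1)/2$ into $Y$ and delete it together with its in-neighbours. The number $n'$ of the remaining vertices satisfies $n'+1\leq (n+1)/2$, so we are done by induction.
\end{proof}

\section{Preparations}\label{sec: prep}
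\subsection{Tournaments that realize all small patterns}
The finite case of our first lemma is the random construction of Erd\H{o}s \cite{erdos}.

\begin{lemma}\label{lem: rich}
For every nonempty set $I$ there is a tournament $(V,A)$, finite if $I$ is finite, with a partition $V=\bigcup_{i\in I}V_i$ that has the following property. Whenever $i\in I$ and $K,S\subseteq V\setminus V_i$ are disjoint with $|K\cup S|<|I|$, some $v\in V_i$ sends an arc to every element of $K$ and receives an arc from every element of $S$.
\end{lemma}
\begin{proof}
Suppose first that $m:=|I|$ is finite. Take disjoint sets $V_i$ of size $n$ and orient all pairs of vertices independently and uniformly at random. For a fixed triple $(i,K,S)$, the vertices of $V_i$ are suitable independently, each with probability at least $2^{-m}$. There are at most $m(2mn+1)^{m}$ triples. Hence the property fails with probability at most $m(2mn+1)^{m}(1-2^{-m})^{n}$, which is less than $1$ for large $n$.

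Assume now that $\mu:=|I|$ is infinite. We define disjoint vertex sets $U_\alpha$ for $\alpha<\mu^{+}$ recursively, writing $U_{<\alpha}:=\bigcup_{\beta<\alpha}U_\beta$. For every $i\in I$ and $K\subseteq U_{<\alpha}$, let $U_\alpha$ contain a new vertex $u_{\alpha,i,K}$. We put this vertex into $V_i$, and we let it send arcs to $K$ and receive arcs from $U_{<\alpha}\setminus K$. The pairs inside $U_\alpha$ are oriented arbitrarily. If $|K\cup S|<\mu$, then the regularity of $\mu^{+}$ provides an $\alpha$ with $K\cup S\subseteq U_{<\alpha}$, and $u_{\alpha,i,K}$ is suitable.
\end{proof}

\subsection{Free transversals}
The following is a standard application of $\triangle$-systems to set mappings.

\begin{lemma}\label{lem: free}
Let $\kappa$ be infinite, let $\xi\leq 2^{\kappa}$ be a cardinal, and let $V_\alpha$ $(\alpha<\xi)$ be pairwise disjoint sets, each of size greater than $2^{\kappa}$. Suppose that for every $v\in\bigcup_{\alpha<\xi}V_\alpha$ a set $W(v)$ of size at most $\kappa$ is given with $v\notin W(v)$. Then there are $a_\alpha\in V_\alpha$ such that $a_\alpha\notin W(a_\beta)$ for all $\alpha,\beta<\xi$.
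\end{lemma}
\begin{proof}
By Fact \ref{fact: delta} there is a $D_\alpha\subseteq V_\alpha$ with $|D_\alpha|>2^{\kappa}$ such that $(W(v):\ v\in D_\alpha)$ is a $\triangle$-system, with kernel $N_\alpha$ say. The set $N:=\bigcup_{\alpha<\xi}N_\alpha$ has size at most $2^{\kappa}$. We choose $a_\alpha\in D_\alpha$ recursively so that
\begin{enumerate}
\item\label{item: not old} $a_\alpha\notin N\cup\bigcup_{\beta<\alpha}W(a_\beta)$;
\item\label{item: petal} the petal $W(a_\alpha)\setminus N_\alpha$ contains no $a_\beta$ with $\beta<\alpha$.
\end{enumerate}
Condition (\ref{item: not old}) excludes at most $2^{\kappa}$ elements of $D_\alpha$. So does (\ref{item: petal}), because the petals are disjoint. Thus the choice is always possible.

Let $\beta<\alpha$. Then $a_\alpha\notin W(a_\beta)$ by (\ref{item: not old}). Furthermore, $a_\beta\notin N_\alpha$ by (\ref{item: not old}) applied to $\beta$, and hence $a_\beta\notin W(a_\alpha)$ by (\ref{item: petal}). Finally, $a_\alpha\notin W(a_\alpha)$ holds by assumption.
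\end{proof}

\subsection{Meeting all long intervals}
\begin{lemma}\label{lem: intervals}
Let $1\leq r\leq k<\omega$. There is a set $\mathcal{H}$ of at most $2k\cdot 2^{k-r}$ subsets of $k$ such that whenever $F,R\subseteq k$ are disjoint and $|R|\geq r$, some $H\in\mathcal{H}$ satisfies $F\subseteq H\subseteq F\cup R$.
\end{lemma}
\begin{proof}
Choose $2k\cdot 2^{k-r}$ subsets of $k$ independently and uniformly at random. Each of them is suitable for a fixed pair $(F,R)$ with probability at least $2^{r-k}$. Thus the probability that none is suitable is at most $e^{-2k}$. There are at most $3^{k}$ pairs, and $3^{k}e^{-2k}<1$.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}\label{sec: main proof}
\subsection{The lower bounds}
Let $\kappa$ be a nonzero cardinal, finite or infinite, and let $\boldsymbol{\mathcal{A}}$ be a nonempty antichain of subsets of $\kappa\setminus\{0\}$. Take the tournament provided by Lemma \ref{lem: rich} for $I=\mathcal{A}$, with classes $V_P$ $(P\in\mathcal{A})$. The arcs inside the classes get colour $0$. For distinct $P,Q\in\mathcal{A}$, every arc from $V_P$ to $V_Q$ gets colour $\min(P\setminus Q)$.

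\begin{claim}\label{clm: single arc}
A monochromatic path whose ends lie in different classes is a single arc.
\end{claim}
\begin{proof}
A path of colour $0$ stays in one class. Suppose that consecutive arcs $uv$ and $vw$ have the same colour $i\neq 0$, and let $v\in V_Q$. Then $c(uv)=i$ implies $i\notin Q$, while $c(vw)=i$ implies $i\in Q$, a contradiction.
\end{proof}

Let $K$ and $S$ be disjoint vertex sets with $|K\cup S|<|\mathcal{A}|$. Then $K\cup S$ misses some class $V_P$. By the choice of the tournament, there is a $v\in V_P$ that receives no arc from $K$ and sends no arc to $S$. By Claim \ref{clm: single arc}, no monochromatic path of any length leads from $K$ to $v$ or from $v$ to $S$. It follows that $\lambda_\kappa\geq|\mathcal{A}|$.

If $\kappa$ is infinite, we identify $\kappa\setminus\{0\}$ with $\kappa\times 2$ and let $\mathcal{A}$ consist of the graphs of the functions $\kappa\to 2$. This gives $\lambda_\kappa\geq 2^{\kappa}$. For finite $k$ we take all subsets of $k\setminus\{0\}$ of size $\lfloor (k-1)/2\rfloor$ and obtain
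\[ \lambda_k\geq\binom{k-1}{\lfloor (k-1)/2\rfloor}\geq\frac12\binom{k}{\lfloor k/2\rfloor}. \]

\subsection{Infinitely many colours}
Let $\kappa$ be infinite and let $(V,A)$ be a $\kappa$-coloured tournament. For $v\in V$, let $\boldsymbol{O(v)}$ be the set of the colours of the arcs leaving $v$. For each $i\in O(v)$ choose one arc of colour $i$ that leaves $v$, and let $\boldsymbol{W(v)}$ be the set of the heads of these arcs. Then $|W(v)|\leq\kappa$ and $v\notin W(v)$.

We partition $V$ into at most $2^{\kappa}$ classes according to the value of $O(v)$. A class is \emph{large} if its size is greater than $2^{\kappa}$, and \emph{small} otherwise. Lemma \ref{lem: free} provides a set $\boldsymbol{K}$ that consists of one vertex from each large class and is disjoint from $\bigcup_{a\in K}W(a)$. Let $\boldsymbol{S}$ be the union of $\bigcup_{a\in K}W(a)$ and all the small classes. Then $K\cap S=\emptyset$ and $|K\cup S|\leq 2^{\kappa}$. Moreover, every colour in $O(a)$ is supported at $a$ for each $a\in K$.

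Suppose for a contradiction that $(K,S)$ does not cover a vertex $v$. Then the class of $v$ is large, so there is an $a\in K$ with $O(a)=O(v)$. By Observation \ref{obs: cover}, we have $va\in A$ and $c(va)$ is not supported at $a$. This is impossible because $c(va)\in O(v)=O(a)$. Therefore $\lambda_\kappa\leq 2^{\kappa}$, and the first part of Theorem \ref{thm: main} is proved.

\subsection{Labels and popular vertices}
From now on let $k$ be a sufficiently large natural number and let $(V,A)$ be a $k$-coloured tournament of arbitrary size. We set $\boldsymbol{r}:=\lceil 12\log_2 k\rceil$ and fix a set $\boldsymbol{\mathcal{H}}$ as in Lemma \ref{lem: intervals}, together with a linear order on it. Note that
\begin{equation}\label{eq: H}
|\mathcal{H}|\leq 2^{k+1}k^{-11}.
\end{equation}

Let $X\subseteq V$ be finite and let $v\in V\setminus X$. A colour is \emph{frequent} for $v$ with respect to $X$ if at least $k^{7}$ arcs from $v$ to $X$ have this colour. It is \emph{rare} if the number of such arcs is positive but less than $k^{7}$. We denote the sets of the frequent and of the rare colours by $\boldsymbol{F_X(v)}$ and $\boldsymbol{R_X(v)}$ respectively.

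\begin{definition}[labels]
A \emph{light label} is a pair $(0,L)$ with $L\subseteq k$, and a \emph{heavy label} is a pair $(1,H)$ with $H\in\mathcal{H}$. The \emph{quota} $\boldsymbol{q(\ell)}$ of a label $\ell$ is $k^{5}$ if $\ell$ is light and $k^{12}$ if $\ell$ is heavy. The \emph{label of $v$ with respect to $X$} is
\begin{itemize}
\item $(0,F_X(v)\cup R_X(v))$ if $|R_X(v)|<r$;
\item $(1,H)$ for the first $H\in\mathcal{H}$ with $F_X(v)\subseteq H\subseteq F_X(v)\cup R_X(v)$ otherwise.
\end{itemize}
\end{definition}

We build a sequence $x_1,x_2,\dots$ of distinct vertices and write $\boldsymbol{X_n}:=\{x_1,\dots,x_n\}$. When $x=x_{n+1}$ is appended, we attach the following data to it, and these data are never updated.
\begin{itemize}
\item The vertex $x$ \emph{carries} its label with respect to $X_n$. The second coordinate of this label is denoted by $\boldsymbol{L(x)}$.
\item We let $\boldsymbol{F(x)}:=F_{X_n}(x)$ and $\boldsymbol{R(x)}:=R_{X_n}(x)$.
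\item For each $i\in R(x)$ we choose one arc of colour $i$ from $x$ to $X_n$. The heads of these arcs form the set $\boldsymbol{W(x)}$.
\end{itemize}
Thus $L(x)\subseteq F(x)\cup R(x)$ and $|W(x)|\leq k$. If $x$ carries a light label, then $|W(x)|<r$.

\begin{definition}[popular vertices]
A vertex $y\in X_n$ is \emph{popular} at time $n$ if $y\in W(x)$ for at least $2k$ vertices $x\in X_n$, and \emph{unpopular} otherwise. A label $\ell$ is \emph{saturated} at time $n$ if at least $q(\ell)$ unpopular vertices of $X_n$ carry it.
\end{definition}

The rule of the construction is as follows. Suppose that $X_n$ is defined. If there is a $v\in V\setminus X_n$ whose label with respect to $X_n$ is not saturated at time $n$, then we choose such a vertex as $x_{n+1}$. Otherwise we stop.

\begin{claim}\label{clm: stops}
The construction stops after at most $3k^{5}2^{k}$ steps.
\end{claim}
\begin{proof}
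Suppose that $X_n$ is defined. Since $\sum_{x\in X_n}|W(x)|\leq kn$, at most $n/2$ vertices are popular at time $n$. A popular vertex remains popular, and a new vertex carrying $\ell$ is appended only when $\ell$ is not saturated. Hence at any time at most $q(\ell)$ unpopular vertices carry $\ell$. Using (\ref{eq: H}), we conclude that
\[ \frac n2\leq\sum_{\ell}q(\ell)=k^{5}2^{k}+k^{12}|\mathcal{H}|\leq (k^{5}+2k)2^{k}, \]
and the claim follows.
\end{proof}

Let $\boldsymbol{X}$ be the final set $X_n$. In the rest of the proof, popularity and saturation refer to the final time. By the stopping rule, the label of every $v\in V\setminus X$ with respect to $X$ is saturated.

\subsection{A random assignment of roles}
Independently for each $x\in X$, we declare $x$ \emph{nominated} with probability $1/k$, \emph{reserved} with probability $k^{-6}$, and neither of the two with the remaining probability. Let $\boldsymbol{Z}$ be the set of the reserved vertices. We call $x\in X$ \emph{eligible} if $x$ is unpopular and nominated, and no unpopular element of $W(x)$ is nominated.

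\begin{lemma}\label{lem: roles}
With positive probability all of the following hold:
\begin{enumerate}[label=(\roman*)]
\item\label{item: Z small} $|Z|\leq 6\cdot 2^{k}/k$;
\item\label{item: Z hits} for every $x\in X$ and $i\in F(x)$ there is an arc of colour $i$ from $x$ to $Z$;
\item\label{item: eligible} every saturated light label is carried by an eligible vertex, and every saturated heavy label is carried by at least $k^{8}$ eligible vertices.
\end{enumerate}
\end{lemma}
\begin{proof}
By Claim \ref{clm: stops} the expectation of $|Z|$ is at most $3\cdot 2^{k}/k$. Markov's inequality shows that \ref{item: Z small} fails with probability at most $1/2$.

For $x\in X$ and $i\in F(x)$, at least $k^{7}$ arcs of colour $i$ lead from $x$ to $X$. The probability that none of their heads is reserved is at most $(1-k^{-6})^{k^{7}}\leq e^{-k}$. Hence \ref{item: Z hits} fails with probability at most $3k^{6}2^{k}e^{-k}$, which tends to $0$ as $k\to\infty$.

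We turn to \ref{item: eligible}. For an unpopular $x\in X$, let $B(x)$ consist of $x$ and the unpopular elements of $W(x)$. Whether $x$ is eligible depends only on the roles of the at most $k+1$ vertices in $B(x)$, and it happens with probability at least
\[ \frac1k\Bigl(1-\frac1k\Bigr)^{k}\geq\frac{1}{4k}. \]
An unpopular vertex $y$ lies in $B(y)$ and in at most $2k-1$ further sets $B(x)$. Therefore each $B(x)$ meets $B(x')$ for at most $2k(k+1)\leq 3k^{2}$ unpopular vertices $x'$, including $x'=x$.

Let $\ell$ be a saturated label. Among the unpopular vertices that carry $\ell$, we can greedily select at least $q(\ell)/(3k^{2})$ whose sets $B(x)$ are pairwise disjoint. These are eligible independently, and the expected number of the eligible ones is at least $q(\ell)/(12k^{3})\geq k^{2}/12$. By Fact \ref{fact: chernoff}, with probability at least $1-e^{-k^{2}/96}$ more than $q(\ell)/(24k^{3})$ of them are eligible. This number is positive if $\ell$ is light, and it equals $k^{9}/24\geq k^{8}$ if $\ell$ is heavy. There are at most $2^{k+1}$ labels, so \ref{item: eligible} fails with probability at most $2^{k+1}e^{-k^{2}/96}$, which also tends to $0$.
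\end{proof}

We fix an assignment of roles that satisfies \ref{item: Z small}--\ref{item: eligible}.

\subsection{Construction of a duo}
Let $\boldsymbol{\mathcal{L}}$ be the antichain of the $\subseteq$-maximal sets among those $L\subseteq k$ for which the light label $(0,L)$ is saturated. For each $L\in\mathcal{L}$ we pick one eligible vertex that carries $(0,L)$, and we let $\boldsymbol{K_0}$ be the set of these vertices. For each saturated heavy label we pick $k^{8}$ eligible vertices that carry it, and we let $\boldsymbol{K_1}$ be the set of these vertices. Put $\boldsymbol{K}:=K_0\cup K_1$. Let $\boldsymbol{Y}$ be the set provided by Observation \ref{obs: log} for the subtournament on $X\setminus K$. Finally, let
\[ \boldsymbol{S}:=Y\cup Z\cup\bigcup_{a\in K}W(a). \]

\begin{claim}\label{clm: disjoint}
$K\cap S=\emptyset$.
\end{claim}
\begin{proof}
We have $Y\cap K=\emptyset$ by definition. Every element of $K$ is unpopular and nominated. Such a vertex is not in $Z$, and it is not in $W(a)$ for any eligible $a$.
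\end{proof}

\begin{claim}\label{clm: supported}
For every $a\in K$, each colour in $L(a)$ is supported at $a$.
\end{claim}
\begin{proof}
Recall that $L(a)\subseteq F(a)\cup R(a)$. The colours in $F(a)$ are supported by Lemma \ref{lem: roles}\,\ref{item: Z hits}, because $Z\subseteq S$. The colours in $R(a)$ are supported because $W(a)\subseteq S$.
\end{proof}

\begin{claim}\label{clm: covers}
The pair $(K,S)$ covers every vertex.
\end{claim}
\begin{proof}
Each vertex of $X$ lies in $K\cup Y$ or sends an arc to $Y$, so it is covered. Suppose for a contradiction that some $v\in V\setminus X$ is not covered. By Observation \ref{obs: cover} and Claim \ref{clm: supported},
\begin{equation}\label{eq: uncovered}
va\in A\quad\text{and}\quad c(va)\notin L(a)\qquad\text{for every }a\in K.
\end{equation}
We know that the label of $v$ with respect to $X$ is saturated.

Assume first that this label is light. Then $F_X(v)\cup R_X(v)$ is included in an element of $\mathcal{L}$, and hence in $L(a)$ for some $a\in K_0$. Since $va$ is an arc from $v$ to $X$, its colour lies in $F_X(v)\cup R_X(v)$. This contradicts (\ref{eq: uncovered}).

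Assume now that the label is heavy, $(1,H)$ say. Then there are $k^{8}$ vertices $a\in K_1$ with $L(a)=H\supseteq F_X(v)$. By (\ref{eq: uncovered}), $v$ sends an arc to each of them, and the colours of all these arcs lie in $R_X(v)$. But at most $k(k^{7}-1)<k^{8}$ arcs from $v$ to $X$ have a colour in $R_X(v)$, a contradiction.
\end{proof}

\begin{claim}\label{clm: size}
$|K\cup S|\leq 13\log_2 k\cdot\binom{k}{\lfloor k/2\rfloor}$.
\end{claim}
\begin{proof}
Fact \ref{fact: sperner} gives $|K_0|\leq\binom{k}{\lfloor k/2\rfloor}$, and $|W(a)|<r$ holds for $a\in K_0$. Thus $K_0$ and the corresponding sets $W(a)$ contribute at most $r\binom{k}{\lfloor k/2\rfloor}$ vertices. By (\ref{eq: H}), the contribution of $K_1$ and the corresponding sets $W(a)$ is at most
\[ (k+1)k^{8}|\mathcal{H}|\leq 2^{k+2}k^{-2}. \]
Furthermore, $|Z|\leq 6\cdot 2^{k}/k$ and $|Y|\leq\log_2(3k^{5}2^{k}+1)\leq 2k$. The last three bounds are $o(2^{k}/\sqrt{k})$, while $r\leq 12\log_2 k+1$. As $k$ is large, the claim follows.
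\end{proof}

By Claims \ref{clm: disjoint} and \ref{clm: covers}, the pair $(K,S)$ is a king-serf duo, and Claim \ref{clm: size} bounds its size as required. None of our assumptions on the size of $k$ depended on the tournament. This completes the proof of Theorem \ref{thm: main}.

\end{document}
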